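# Nef cones of nested Hilbert schemes of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective surface of irregularity zero, and let $X^{[\mathbf n]}$ parametrize chains of finite subschemes of lengths $n_1<\dots<n_k$. We compute its Néron–Severi space for every $\mathbf n$. We compute its nef cone for every $\mathbf n$ when $X$ is toric or a weak del Pezzo surface of degree at least 2. On a del Pezzo surface of degree 1, the nef cone is never polyhedral if $k\ge2$. If $\operatorname{Pic}X\cong\mathbb Z$ and $n_1$ is large, the nef cone is polyhedral exactly when every gap $n_i-n_{i-1}$ is at least the least gonality of a curve of minimal degree on $X$, and in that case we compute it.

## 1. Introduction

Throughout, $X$ is a smooth complex projective surface with $q(X)=0$. For $\mathbf n=(n_1<\dots<n_k)$, the projective scheme $X^{[\mathbf n]}$ parametrizes chains $Z_1\subset\dots\subset Z_k$ with $Z_i$ of length $n_i$. It is usually singular and can be reducible [RT]. We write $N^1$ for real Cartier classes modulo numerical equivalence. A cone is *polyhedral* if it is finitely generated.

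### Previous results

Ryan and Yang [RY] computed the nef cones of $X^{[n,n+1]}$ and $X^{[1,n]}$ for $\mathbb P^2$, for Hirzebruch surfaces, and for K3 surfaces of Picard rank one and genus $g$ with $n\ge g+1$. They posed the problem for general $\mathbf n$ and predicted the Picard number [RY, §8.3]. They also noted that on other surfaces of Picard rank one their argument would need a nodal rational curve of minimal degree.

Dutta, Edwards and Raha [DER] treated $X^{[n,n+1]}$ for certain K3 surfaces of Picard rank two and large $n$. Yoon [Yo] gave numerical criteria for the nef cone to be a sum of pulled-back nef cones. These determine the nef cones of $X^{[n,n+1]}$ and $X^{[1,n]}$ for del Pezzo surfaces of degrees 2 to 7. In degree 1, Yoon showed that both nef cones are strictly larger than that sum. Baltes [Ba] related the nef cone of $X^{[n,n+1]}$ to Seshadri constants.

Picard groups were computed for $X^{[n]}$ and $X^{[1,n]}$ in [Fo], for $X^{[n,n+1]}$ in [RY], and for $X^{[n,n+1,n+2]}$ in [RT]. To our knowledge, for $k\ge2$ no nef cone was known outside the types $(n,n+1)$ and $(1,n)$.

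### New results

On $X^{[m]}$, let $L[m]$ be the class induced by $L\in N^1(X)$. Let $\delta_m=-c_1(\mathcal O_X^{[m]})$, which is half the class of the nonreduced locus. Thus $\delta_1=0$ and $c_1(L^{[m]})=L[m]-\delta_m$. We use the same symbols for pullbacks to $X^{[\mathbf n]}$, and put
$$L\langle i\rangle=L[n_i]-L[n_{i-1}],\qquad n_0=0,\quad L[0]=0 .$$

**Theorem A.** *For every $X$ and $\mathbf n$, each class in $N^1(X^{[\mathbf n]})$ is uniquely of the form*
$$D=\sum_{i=1}^k L_i\langle i\rangle-\sum_{i=1}^k s_i\,\delta_{n_i},\tag{1.1}$$
*where $L_i\in N^1(X)$, $s_i\in\mathbb R$, and $s_1=0$ if $n_1=1$.*

So the Picard number is $k(\rho(X)+1)$, or one less if $n_1=1$, as Ryan and Yang predicted.

**Theorem B.** *Let $X$ be toric, or a weak del Pezzo surface with $K_X^2\ge2$. Let $\mathcal G$ be the finite set of torus-invariant curves if $X$ is toric, and the finite set of $(-1)$- and $(-2)$-curves otherwise. For every $\mathbf n$, the class (1.1) is nef if and only if*
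$$s_i\ge0\quad\text{and}\quad L_i\cdot C\ \ge\ \sum_{j\ge i}(n_j-1)s_j\qquad\text{for all } i \text{ and all } C\in\mathcal G .$$

This contains the nef cones computed for rational surfaces in [RY] and [Yo].

Now suppose $\operatorname{Pic}X\cong\mathbb Z$. Let $H$ be the smallest effective positive multiple of the ample generator, so that every member of $|H|$ is integral. Put
$$g=p_a(H),\quad h=H/H^2,\quad D_m=(m+g-1)\,h[m]-\delta_m,\quad m_0=\max\{2,H^2,g+1\}.$$
The *standard cone* is the simplicial cone generated by the classes $h\langle i\rangle$ and the classes $D_{n_i}$ with $n_i\ge2$. It is the cone found in [RY] for $\mathbb P^2$ and K3 surfaces. Let $\kappa$ be the least gonality of the normalization of a member of $|H|$.

**Theorem C.** *Suppose $\operatorname{Pic}X\cong\mathbb Z$.*

1. *If $n_1\ge m_0$ and $n_i-n_{i-1}\ge\kappa$ for all $i\ge2$, then $\operatorname{Nef}(X^{[\mathbf n]})$ is the standard cone. If $\kappa=1$, the same holds when $n_1=1$ and $n_2\ge m_0$.*
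2. *There is an integer $N=N(X)>0$ such that $\operatorname{Nef}(X^{[\mathbf n]})$ is not polyhedral whenever $n_i-n_{i-1}<\kappa$ for some $i$ with $n_{i-1}\ge N$.*

Thus, for large $n$, the nef cone of $X^{[n,n+1]}$ is polyhedral if and only if $|H|$ contains a rational curve.

For example, a very general surface of degree $d\ge5$ in $\mathbb P^3$ has Picard group $\mathbb Z$ and no rational curves [Cl]. Projecting a tangent plane section from its singular point then gives $2\le\kappa\le d-2$. For large $n$, the nef cone of $X^{[n,n+d-2]}$ is simplicial. The smooth variety $X^{[n,n+1]}$, of Picard number four, has a non-polyhedral nef cone.

For K3 surfaces we get a better range, which is optimal for $X^{[n,n+1]}$.

**Theorem D.** *Let $X$ be a K3 surface of Picard rank one and genus $g$. Suppose $k\ge2$, $n_2\ge g+1$, and either $n_1=1$ or $n_1\ge g/2+1$. Then $\operatorname{Nef}(X^{[\mathbf n]})$ is the standard cone. Moreover, $\operatorname{Nef}(X^{[n,n+1]})$ is the standard cone if and only if $n\ge g$.*

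Finally, the degree bound in Theorem B is sharp.

**Theorem E.** *If $X$ is a del Pezzo surface of degree 1 and $k\ge2$, then $\operatorname{Nef}(X^{[\mathbf n]})$ is not polyhedral. In particular, $X^{[n,n+1]}$ is not a Mori dream space for any $n\ge1$.*

This strengthens Yoon's degree-one theorem, since the sums of cones considered there are polyhedral. In the non-polyhedral cases we do not determine the whole cone.

## 2. The Néron–Severi space

If $\mathbf n$ is a subsequence of $\mathbf n'$, the forgetful map $X^{[\mathbf n']}\to X^{[\mathbf n]}$ is surjective: a chain can be refined by composition series and extended by adding points. Hence pullback is injective on $N^1$, and a class is nef if and only if its pullback is. In particular, $\operatorname{Nef}(X^{[\mathbf n]})$ is a linear section of $\operatorname{Nef}(X^{[\mathbf n']})$.

Let $\mathrm{Fl}_m=X^{[1,2,\dots,m]}$, with universal ideals $\mathcal O=I_0\supset I_1\supset\dots\supset I_m$. Each $I_{a-1}/I_a$ is a line bundle $\mathcal L_a$ on the graph of a morphism $x_a:\mathrm{Fl}_m\to X$. With $\delta_0=0$, we have
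$$c_1(\mathcal L_a)=\delta_{a-1}-\delta_a,\qquad L[a]=x_1^*L+\dots+x_a^*L .$$
It follows that $L\langle i\rangle$ is nef whenever $L$ is.

**Lemma 2.1.** *The space $\mathrm{Fl}_m$ is connected, $H^1(\mathrm{Fl}_m,\mathbb Q)=0$, and $H^2(\mathrm{Fl}_m,\mathbb Q)$ is spanned by the spaces $x_a^*H^2(X,\mathbb Q)$ and the classes $\delta_a$.*

*Proof.* The case $m=1$ holds because $q(X)=0$. Assume the lemma for $m$, and consider
$$\phi:\mathrm{Fl}_{m+1}\to B=\mathrm{Fl}_m\times X,$$
whose second component is $x_{m+1}$. As in [ES], the fibre over $(Z_\bullet,p)$ is the projective space of one-dimensional quotients of $I_{Z_m}\otimes\mathbb C(p)$, and $\mathcal L_{m+1}$ restricts to $\mathcal O(1)$ on it.

The fibre has positive dimension exactly over the union $\Sigma\subset B$ of the graphs of $x_1,\dots,x_m$. These graphs are connected and have a common point, given by a flag supported at one point. So $\Sigma$ is connected.

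Proper base change in the classical topology gives $\phi_*\mathbb Q=\mathbb Q$ and $R^1\phi_*\mathbb Q=0$. The class $c_1(\mathcal L_{m+1})$ defines a surjection $\mathbb Q_B\to R^2\phi_*\mathbb Q$. It is an isomorphism on stalks over $\Sigma$, and the target vanishes elsewhere. Hence $R^2\phi_*\mathbb Q=\mathbb Q_\Sigma$, whose global sections are spanned by $c_1(\mathcal L_{m+1})$.

By the Leray spectral sequence, $\phi^*$ is an isomorphism on $H^0$ and $H^1$, and
$$H^2(\mathrm{Fl}_{m+1},\mathbb Q)=\phi^*H^2(B,\mathbb Q)+\mathbb Q\,c_1(\mathcal L_{m+1}).$$
The Künneth formula for $B$ finishes the induction. ∎

**Proof of Theorem A.** Put $m=n_k$. Every class in $H^2(X,\mathbb Q)$ is the sum of an algebraic class and a class of degree zero on all curves. By Lemma 2.1, every class in $N^1(\mathrm{Fl}_m)$ therefore has the form
$$D'=\sum_a x_a^*M_a-\sum_{a\ge2}t_a\delta_a,\qquad M_a\in N^1(X).$$
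We use two kinds of test curves, as in [RY].

* For $2\le a\le m$, take $Z_{a-1}$ reduced and $p\in Z_{a-1}$. Obtain $Z_a$ by thickening $p$ to a varying scheme of length two. If $a<m$, obtain $Z_{a+1}$ by thickening $p$ to $V(\mathfrak m_p^2)$. Keep every $Z_b$ with $b\ne a$ constant. This gives a curve $A_a\cong\mathbb P^1$ on which $\mathcal L_a=\mathcal O(1)$, so $D'\cdot A_a=t_a$.
* For a curve $C\subset X$, let $x_a$ run along $C$ while the other $x_b$ are distinct constant points off $C$. This gives a curve $B_{a,C}$ with $D'\cdot B_{a,C}=M_a\cdot C$.

Thus the $M_a$ and $t_a$ are unique.

Suppose $D'$ is pulled back from $X^{[\mathbf n]}$, and let $a<m$ be an index not occurring in $\mathbf n$. If $a\ge2$, then $A_a$ is contracted, so $t_a=0$. Interchanging $x_a$ and $x_{a+1}$ turns $B_{a,C}$ into a curve $B_{a+1,C}$ with the same map to $X^{[\mathbf n]}$. Hence $M_a=M_{a+1}$. So $D'$ has the form (1.1). ∎

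The curves $A_{n_i}$ also show that
$$D\text{ nef}\ \Longrightarrow\ s_i\ge0\text{ for all }i.\tag{2.1}$$

## 3. Three tools

A *family* is a closed subscheme $\mathcal Z\subset T\times X$ that is finite and flat over a smooth connected projective curve $T$. Its *length* is its degree over $T$. For a sheaf with support finite over $T$, $\deg$ means the degree of its direct image on $T$. Put
$$\delta(\mathcal Z)=-\deg\mathcal O_{\mathcal Z},\qquad \gamma(\mathcal Z)=\mathrm{pr}_{X*}[\mathcal Z].$$
The classes $\delta_m$ and $L[m]$ have degrees $\delta(\mathcal Z)$ and $L\cdot\gamma(\mathcal Z)$ on $T$.

A family is *split* if its cycle is a sum of graphs of maps $x_a:T\to X$. Every family becomes split after a finite base change, which multiplies $\delta$ and $\gamma$ by its degree.

The first tool is the classical residual sequence, applied in families.

**Lemma 3.1.** (a) *If two families have disjoint generic fibres, then*
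$$\delta(\mathcal Z'\cup\mathcal Z'')=\delta(\mathcal Z')+\delta(\mathcal Z'')+\operatorname{length}(\mathcal Z'\cap\mathcal Z'').$$

(b) *Let $C\subset X$ be an integral curve. Let $\mathcal Z_C$ be the closure of the generic fibre of $\mathcal Z\cap(T\times C)$, and let $\mathcal W$ be defined by $(I_{\mathcal Z}:I_{T\times C})$. Then $\mathcal Z_C$ and $\mathcal W$ are families, $[\mathcal Z]=[\mathcal Z_C]+[\mathcal W]$, and*
$$\delta(\mathcal Z)\le\delta(\mathcal Z_C)+\delta(\mathcal W)+C\cdot\gamma(\mathcal W).$$

*Proof.* For (a), take degrees in
$$0\to\mathcal O_{\mathcal Z'\cup\mathcal Z''}\to\mathcal O_{\mathcal Z'}\oplus\mathcal O_{\mathcal Z''}\to\mathcal O_{\mathcal Z'\cap\mathcal Z''}\to0 .$$
For (b), use
$$0\to\mathcal O_{\mathcal W}(-C)\to\mathcal O_{\mathcal Z}\to\mathcal O_{\mathcal Z\cap(T\times C)}\to0 .$$
The first term is torsion-free over $T$, hence flat. The last term surjects onto $\mathcal O_{\mathcal Z_C}$ with kernel of finite length. Now take cycles and degrees. ∎

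For an integral curve $C$ with normalization $\nu:\tilde C\to C$, put $\beta(C)=p_a(C)-g(\tilde C)$. The second tool combines the nodal curves of [RY] with the pencils of [BHL].

**Lemma 3.2.** *Let $C\subset X$ be integral, and let $f:\tilde C\to\mathbb P^1$ have degree $r\geq1$. Fix $i$ with $n_i-n_{i-1}\ge r$. Assume $n_j\ge\beta(C)+r$ for every $j\ge i$ with $n_j\ge2$. Then every nef class (1.1) satisfies*
$$L_i\cdot C\ \ge\ \sum_{j\ge i}\bigl(n_j+p_a(C)-1\bigr)s_j .$$

*Proof.* The conductor $\mathfrak c\subset\mathcal O_C$ is also an ideal of $\nu_*\mathcal O_{\tilde C}$. Since $C$ is Gorenstein, its colength in $\mathcal O_C$ is $\beta(C)$.

For $j\ge i$ with $n_j\ge2$, choose an increasing sequence of effective divisors $G_j$ on $\tilde C$ of degrees $n_j-\beta(C)-r$. The ideals
$$\mathfrak c(-G_j-f^*t)\subset\mathcal O_C,\qquad t\in\mathbb P^1,$$
define nested families $\mathcal Z_j\subset\mathbb P^1\times C$ of lengths $n_j$, with $\gamma(\mathcal Z_j)=C$.

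The ideal of $\mathcal Z_j$ in $\mathbb P^1\times C$ is isomorphic to $\mathcal O(-1)\boxtimes J$, where $\chi(J)=1-p_a(C)-n_j$. Taking derived direct images on $\mathbb P^1$ gives
$$\delta(\mathcal Z_j)=-\chi(J)=n_j+p_a(C)-1 .$$

If $i>1$, complete the chain with constant subschemes of $V(\mathfrak c(-G_i))$, which has length $n_i-r\ge n_{i-1}$. If $i=1$ and $n_1=1$, then $r=1$, and we let $\mathcal Z_1$ be the graph of $\nu\circ f^{-1}$. The stated inequality says that $D$ has nonnegative degree on the resulting curve. ∎

The third tool will detect non-polyhedral cones.

**Lemma 3.3.** *Let $\pi:Y\to B$ be a morphism of projective schemes, and let $A$ be ample on $B$. Let $\Lambda\in N^1(Y)$ be nonnegative on all curves contracted by $\pi$. If $\operatorname{Nef}(Y)$ is polyhedral, then $\Lambda+\alpha\,\pi^*A$ is nef for some $\alpha\in\mathbb R$.*

*Proof.* Write $\Lambda$ as a limit of rational classes $\Lambda'$ with $\Lambda'-\Lambda$ ample. Each $\Lambda'$ is ample on every fibre. So it becomes ample after adding a multiple of $\pi^*A$ [La, 1.7.8 and 1.7.10]. Thus $\Lambda$ lies in the closure of $\operatorname{Nef}(Y)+\mathbb R\,\pi^*A$. This cone is finitely generated, hence closed. ∎

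## 4. Proof of Theorem B

The curves in $\mathcal G$ are smooth and rational, and they generate the cone of curves of $X$. For weak del Pezzo surfaces this is standard when $\rho\ge3$, and those with $\rho\le2$ are toric. Necessity of the inequalities follows from (2.1) and Lemma 3.2 with $r=1$.

For sufficiency, put
$$\mathcal P=\{L\in N^1(X):L\cdot C\ge1\text{ for all }C\in\mathcal G\}.$$
Let $\mathcal R=\mathcal G$ in the toric case, and let $\mathcal R$ be the set of $(-2)$-curves otherwise.

**Lemma 4.1.** *If $L\in\mathcal P$ and $C\in\mathcal R$, then $L-C$ is nef. In the non-toric case, $L+K_X$ is also nef.*

*Proof.* For $C'\in\mathcal G\setminus\{C\}$ we have $C\cdot C'\le1$. This is clear for toric surfaces. Otherwise it follows from the Hodge index theorem, which gives $(C+C')^2<0$ if $C'$ is a $(-2)$-curve, and $(C+C')^2\le1/K_X^2<1$ if $C'$ is a $(-1)$-curve. So $(L-C)\cdot C'\ge0$.

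If $C^2\le0$, then also $(L-C)\cdot C\ge0$. If $C^2>0$, then $X$ is toric and $C$ moves. So $|C|$ contains an invariant divisor supported on the other invariant curves, and again $(L-C)\cdot C\ge0$.

The last assertion holds because $-K_X$ has degree 0 or 1 on each curve of $\mathcal G$. ∎

**Lemma 4.2.** *Let $X$ be a weak del Pezzo surface with $K_X^2\ge2$. If the generic fibre of a family $\mathcal Z$ of length $m\geq1$ avoids the $(-2)$-curves, then*
$$\delta(\mathcal Z)\le(m-1)(-K_X)\cdot\gamma(\mathcal Z).$$

*Proof.* The generic fibre $\xi$ embeds in the anticanonical model $\bar X$, over the field $\mathbb C(T)$. Suppose $\xi$ imposes independent conditions on $|-(m-1)K_X|$. Then the direct image of $\mathcal O_{\mathcal Z}(-(m-1)K_X)$ on $T$ is generically globally generated. Its degree is therefore nonnegative, which is the claim.

This applies when $K_X^2\ge3$, since $-K_{\bar X}$ is then very ample. When $K_X^2=2$, the surface $\bar X$ is a double plane $y^2=f_4(u_0,u_1,u_2)$ in $\mathbb P(1,1,1,2)$. For both facts see [Do, Ch. 8].

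In degree 2, choose $u_0$ nowhere zero on $\xi$ and set $u_0=1$. Let $B\subset\mathcal O(\xi)$ be the subalgebra generated by $u_1,u_2$, and let $b=\dim B$. A cyclic module of dimension $c$ over a polynomial ring is spanned by the multiples of its generator by polynomials of degree at most $c-1$. Hence $B$ is spanned in degrees at most $b-1$. The module $\mathcal O(\xi)/B$ is generated by $y$, so it is spanned in weighted degrees at most $m-b+1$. Thus $\xi$ imposes independent conditions unless $b=1$ and $m=2$.

In that case $\xi$ is the whole fibre of the double plane over a point, which extends to a map $f:T\to\mathbb P^2$. We get a generically bijective map $\mathcal O_T\oplus f^*\mathcal O(-2)\to\mathrm{pr}_{T*}\mathcal O_{\mathcal Z}$. Therefore $\delta(\mathcal Z)\le2\deg f^*\mathcal O(1)=-K_X\cdot\gamma(\mathcal Z)$. ∎

The point of the next result is that the classes $M_a$ may differ from one another.

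**Proposition 4.3.** *For any $M_1,\dots,M_m\in\mathcal P$, the class $(m-1)\sum_a x_a^*M_a-\delta_m$ is nef on $\mathrm{Fl}_m$.*

*Proof.* For a split family $\mathcal Z$ with maps $x_a:T\to X$, put $\gamma_a=x_{a*}[T]$. We must show
$$\delta(\mathcal Z)\le(m-1)\sum_aM_a\cdot\gamma_a.\tag{4.1}$$

In the toric case, apply Borel's fixed point theorem to the Hilbert scheme of curves in $\mathrm{Fl}_m$. It shows that every curve is numerically equivalent to a sum of invariant integral curves. So in that case we need only consider split families in which every $x_a(T)$ lies in a curve of $\mathcal R$. This condition passes to residual families.

We use induction on $m$, the empty family being trivial. Suppose some $x_a(T)$ lies in a curve $C\in\mathcal R$, and apply Lemma 3.1(b). The family $\mathcal Z_C$ has length $\ell\ge1$. Partition the indices into $I$ and $J$ according to $[\mathcal Z]=[\mathcal Z_C]+[\mathcal W]$.

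Write $\gamma(\mathcal Z_C)=eC$. Since $C\cong\mathbb P^1$, the sections of $\mathcal O_{\mathbb P^1}(\ell-1)$ trivialize the direct image of $\mathcal O_{\mathcal Z_C}(\ell-1)$. Hence
$$\delta(\mathcal Z_C)=(\ell-1)e\le(m-1)\sum_{a\in I}M_a\cdot\gamma_a .$$
By induction and Lemma 4.1,
$$\delta(\mathcal W)+C\cdot\gamma(\mathcal W)\le(m-\ell)\sum_{a\in J}M_a\cdot\gamma_a .$$
Adding these gives (4.1).

If no $x_a(T)$ lies in a curve of $\mathcal R$, we are in the non-toric case. Then (4.1) follows from Lemma 4.2 and the nefness of $M_a+K_X$. ∎

Now let $D$ satisfy the inequalities of Theorem B, and put $\sigma_i=\sum_{j\ge i}(n_j-1)s_j$. If $\sigma_i>0$ then $L_i/\sigma_i\in\mathcal P$, and if $\sigma_i=0$ then $L_i$ is nef. If $s_j>0$, then $\sigma_i>0$ for all $i\le j$. We can therefore write
$$D=\sum_{j:\,s_j>0}s_j\Bigl((n_j-1)\sum_{i\le j}\frac{L_i}{\sigma_i}\langle i\rangle-\delta_{n_j}\Bigr)+\sum_{i:\,\sigma_i=0}L_i\langle i\rangle .$$
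The bracketed classes are nef by Proposition 4.3, so $D$ is nef. ∎

## 5. Proofs of Theorems C(1) and D

Assume $\operatorname{Pic}X\cong\mathbb Z$. We use two known results.

* The class $D_m$ is nef for $m\ge m_0$ [BHL, Theorem 1.2].
* On a K3 surface, $D_m$ is nef for $m\ge g/2+1$ [BM, Proposition 10.3].

In the stated ranges, the standard cone therefore consists of nef classes.

Conversely, let $D$ be nef. Then $s_j\ge0$ for all $j$, and
$$D=\sum_js_jD_{n_j}+\sum_i\Bigl(L_i\cdot H-\sum_{j\ge i}(n_j+g-1)s_j\Bigr)h\langle i\rangle .$$
So $D$ lies in the standard cone as soon as, for each $i$, Lemma 3.2 applies to some $C\in|H|$.

For Theorem C(1), take $C$ whose normalization has gonality $\kappa$. Since $\kappa\le g(\tilde C)+1$, we have $\beta(C)+\kappa\le g+1\le m_0$. The lemma thus applies for every $i$, which proves Theorem C(1).

On a K3 surface of Picard rank one, $|H|$ contains a smooth curve and a rational curve [Hu, Chs. 2 and 13]. Use the rational curve for $i\ge2$, and also for $i=1$ if $n_1=1$. If $n_1\ge g/2+1$, use the smooth curve for $i=1$; its gonality is at most $\lfloor(g+3)/2\rfloor\le n_1$. This proves the first assertion of Theorem D, including the case of $X^{[n,n+1]}$ with $n\ge g$.

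The converse needs an estimate that we use again in §6. For a finite scheme $Z\subset X$ and an integral curve $\Gamma\subset X$, let $e_\Gamma(Z)$ be the colength of $I_Z\mathcal O_{\tilde\Gamma}$ in $\mathcal O_{\tilde\Gamma}$.

**Lemma 5.1.** *For every integer $\lambda\ge1$,*
$$e_\Gamma(Z)\le\lambda\operatorname{length}(Z\cap\Gamma)+\beta(\Gamma)/\lambda .$$
*If equality holds for $\lambda=1$, then $\operatorname{length}(Z\cap\Gamma)\ge\beta(\Gamma)$.*

*Proof.* The case $\lambda=1$ follows from $I_Z\mathcal O_\Gamma\subset I_Z\mathcal O_{\tilde\Gamma}$. If equality holds, then $I_Z\mathcal O_\Gamma$ is an ideal of $\mathcal O_{\tilde\Gamma}$. It then lies in the conductor, which gives the last assertion.

For general $\lambda$, replace $Z$ by $Z\cap\Gamma$ and apply the first case to $I_Z^\lambda$. It remains to see that this ideal has colength at most $\lambda^2\operatorname{length}Z$. Work in local coordinates and pass to initial ideals. The initial ideal of $I_Z^\lambda$ contains the $\lambda$-th power of every monomial in $\operatorname{in}(I_Z)$. These powers generate an ideal whose staircase is that of $\operatorname{in}(I_Z)$ dilated by $\lambda$. ∎

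Now let $X$ be a K3 surface, let $Z$ have length $n<g$, and let $\Gamma\in|tH|$ be integral. If $t=1$, the lemma gives $e_\Gamma(Z)\le n+g-1$, because the value $n+g$ would force $n\ge g$. If $t\ge2$, take $\lambda=t$ and use $p_a(\Gamma)=t^2(g-1)+1$. In both cases
$$e_\Gamma(Z)\le t\,(n+g-\tfrac34).$$

Consider a curve $T$ contracted by $X^{[n,n+1]}\to X^{[n]}$, with residual point $x:T\to X$. If $x$ is constant, then $\delta_{n+1}\cdot T\le0$ by the description of the fibres in Lemma 2.1. Otherwise $x$ maps onto a curve $\Gamma$, and Lemma 3.1(a) gives $\delta_{n+1}\cdot T=\deg(x)\,e_\Gamma(Z)$.

Hence $(n+g-\frac34)h\langle2\rangle-\delta_{n+1}$ is nonnegative on all contracted curves. If the nef cone were standard, Lemma 3.3 would make this class nef after adding a pullback from $X^{[n]}$. But in the standard cone, the coefficient of $h\langle2\rangle$ is at least $(n+g)s_2$. This contradiction completes the proof of Theorem D. ∎

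## 6. Proof of Theorem C(2)

By the first paragraph of §2, it suffices to treat $Y=X^{[n,n+r]}$ with $1\le r<\kappa$ and $n$ large. Here "large" will depend only on $X$.

We study the nef threshold along the fibres of $Y\to X^{[n]}$. For $r=1$, Baltes [Ba] identified this threshold with a Seshadri-type constant, and showed that curves of minimal degree compute its analogue for many distinct points. We show that the threshold is not attained by any nef class on $Y$.

Gonality enters through the following uniform form of the Castelnuovo–Severi inequality.

**Lemma 6.1.** *There is an integer $j_0>0$, depending only on $X$, with the following property. Let $C\in|H|$, and let $\Xi\subset T\times\tilde C$ be an effective divisor that is finite of degree $r'$ over $T$, where $1\le r'<\kappa$. Put $d=\Xi\cdot(T\times\mathrm{pt})$. Then $2r'd-\Xi^2\ge2d/j_0$.*

*Proof.* The divisor defines a map $T\to\tilde C^{(r')}$. Let $x$ and $\theta$ be the usual point class and theta class on this symmetric product, so that $x\cdot T=d$. Put $\tilde g=g(\tilde C)$.

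The tautological bundle of $\mathcal O_{\tilde C}$ has first Chern class $\theta-(r'+\tilde g-1)x$ [ACGH, Ch. VIII, §2]. By adjunction, its degree on $T$ is $-\frac12\Xi^2-(\tilde g-1)d$. Hence $2r'd-\Xi^2=2\,\theta\cdot T$.

Since $r'<\kappa$, the Abel–Jacobi map of $\tilde C^{(r')}$ is injective, so $\theta$ is ample. Thus $j\theta-x$ is ample for large $j$.

It remains to choose $j$ uniformly. The curves $\tilde C$ are the fibres of finitely many smooth projective families over varieties, which we may assume have sections. On each base, the loci where $j\theta-x$ is ample form an increasing open cover. By quasi-compactness, a single $j_0$ works for all $C$ and $r'$. ∎

For a family $\mathcal Z$, put $d(\mathcal Z)=h\cdot\gamma(\mathcal Z)$. Every family of length $w$ satisfies
$$\delta(\mathcal Z)\le(w+c_0)\,d(\mathcal Z),\qquad c_0=m_0+g.\tag{6.1}$$
To see this, add disjoint constant points until the length is $m=\max\{w,m_0\}$, and use the nefness of $D_m$.

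Call a family *admissible* if it has length $n+r$ and contains a constant family $T\times Z$ of length $n$. These correspond to the curves contracted by $Y\to X^{[n]}$. Let $\mu$ be the least real number such that $\delta\le\mu d$ for all admissible families. It is finite by (6.1). A point moving along $C\in|H|$, together with $n+r-1$ fixed smooth points of $C$, has $d=1$ and $\delta=n+r-1$. So $\mu\ge n$.

Suppose that $\operatorname{Nef}(Y)$ is polyhedral. Lemma 3.3 gives a nef class
$$\Lambda=\mu\,h\langle2\rangle-\delta_{n+r}+\alpha\,h[n]-s\,\delta_n .$$
Here $s\ge0$ by (2.1), and we may assume $\alpha>0$. Put $\varepsilon=\min\{1,1/(\alpha j_0)\}$. We will prove
$$\delta(\mathcal Z)\le(\mu-\varepsilon)\,d(\mathcal Z)\tag{6.2}$$
for all admissible families. This contradicts the definition of $\mu$.

### Step 1. Families on a curve of $|H|$

*Claim.* Let $C\in|H|$ and $T\times Z\subset\mathcal Z\subset T\times C$. Suppose $\operatorname{length}Z\le n$ and $\operatorname{length}\mathcal Z\le\operatorname{length}Z+r$. Then (6.2) holds.

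Write $d=d(\mathcal Z)$, so that $\gamma(\mathcal Z)=dC$. By (6.1) we may assume $d>0$.

If $\mathcal Z$ has length less than $n+r$, add general constant points of $C$ until it is admissible. By Lemma 3.1(a), each new point raises $\delta$ by $d$. So $\delta(\mathcal Z)+d\le\mu d$, as required.

Otherwise $Z$ has length $n$ and $\mathcal Z$ has length $n+r$. We first free one point of $Z$. Let $J\subset\mathcal O_C$ and $\mathcal J\subset\mathcal O_T\boxtimes J$ be the ideals of $Z$ and $\mathcal Z$, and fix a smooth point $q_0\in C$. For $n>g$ we have $\chi(J(q_0)\otimes\omega_C)=g-n<0$. Serre duality gives a nonzero map $J(q_0)\to\mathcal O_C$, which is injective because $C$ is integral.

The images of $J(q_0)$ and $\mathcal J(q_0)$ define $T\times Z^-\subset\mathcal Z^-$, of lengths $n-1$ and $n+r-1$. The quotient of their ideals is
$$Q=\bigl((\mathcal O_T\boxtimes J)/\mathcal J\bigr)(q_0).$$
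Therefore $\gamma(\mathcal Z^-)=dC$ and $\delta(\mathcal Z^-)=-\deg Q=\delta(\mathcal Z)-d$.

Let $C^\circ$ be the smooth locus of $C$. Twisting both ideals by $\mathcal O_C(-q)$ defines a morphism
$$\psi:T\times C^\circ\to Y,\qquad(t,q)\mapsto(Z^-+q\subset\mathcal Z^-_t+q).$$
Resolve the rational map $T\times\tilde C\dashrightarrow Y$ by blowing up points. Pull back $\Lambda$ and push it forward to $T\times\tilde C$. The result is a nef class $M$.

Let $\Xi\subset T\times\tilde C$ be the closure of the cycle of $Q|_{T\times C^\circ}$. It is finite of some degree $r'\le r$ over $T$, and $\Xi\cdot(T\times\mathrm{pt})=d$.

On $T\times C^\circ\times C$, let $\Delta$ be the diagonal of the last two factors, and pull back $Q$ from $T\times C$. We have an exact sequence
$$0\to Q(-\Delta)\to Q\to Q|_\Delta\to0 .$$
Push it forward to $T\times C^\circ$, with and without a twist by $H$, and take determinants. This shows that $\psi^*(\delta_{n+r}-\delta_n)-\Xi$ and $\psi^*H\langle2\rangle$ are pulled back from $T$. The classes $\psi^*\delta_n$ and $\psi^*H[n]$ are pulled back from $C^\circ$. Since the complement of $T\times C^\circ$ is a union of fibres, $M+\Xi$ is numerically a combination of the two fibre classes.

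Let $u=M\cdot(T\times\{q\})$ and $v=M\cdot(\{t\}\times\tilde C)$, for general $q$ and $t$. Then
$$M^2=2uv+\Xi^2-2r'd .$$
The family $\mathcal Z^-+q$ has $\delta=\delta(\mathcal Z)$, so $u=\mu d-\delta(\mathcal Z)\ge0$.

Along $\{t\}\times\tilde C$, a single point moves on $C$ and the rest is fixed. There $h\langle2\rangle$ has degree 0 and $h[n]$ has degree 1. Both $\delta_n$ and $\delta_{n+r}$ have nonnegative degree, by Lemma 3.1(a). So $v\le\alpha$.

Since $M^2\ge0$, Lemma 6.1 gives $\alpha u\ge uv\ge d/j_0$. Hence $u\ge\varepsilon d$, which proves the claim.

### Step 2. Half of $Z$ lies on a curve of $|H|$

Let $\mathcal Z\supset T\times Z$ be admissible, and suppose $\operatorname{length}(Z\cap C)\ge n/2$ for some $C\in|H|$. Apply Lemma 3.1(b).

The family $\mathcal Z_C$ contains $T\times(Z\cap C)$. Their lengths differ by at most $r$, because generically the quotient of their ideals is a quotient of $I_{T\times Z}/I_{\mathcal Z}$. So Step 1 applies to $\mathcal Z_C$.

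The residual family $\mathcal W$ has length at most $n/2+r$. By (6.1),
$$\delta(\mathcal Z)\le(\mu-\varepsilon)\,d(\mathcal Z_C)+\bigl(n/2+r+c_0+H^2\bigr)\,d(\mathcal W).$$
For large $n$, the last coefficient is at most $n-1\le\mu-\varepsilon$. This gives (6.2).

### Step 3. The remaining case

Suppose $\operatorname{length}(Z\cap C)<n/2$ for all $C\in|H|$.

Write $H$ as $b$ times the ample generator, and put $\tau=b/(b+1)\in[\frac12,1)$. An integral curve $\Gamma\equiv tH$ has $t=h\cdot\Gamma$, and either $t=1$ or $t\ge1/\tau$. There is a constant $c_1$, depending only on $X$, such that $p_a(\Gamma)\le c_1t^2$ and $\operatorname{mult}_p\Gamma\le c_1t$ for all $p$.

Apply Lemma 5.1 in three cases.

* If $t=1$, take $\lambda=1$ and use $\operatorname{length}(Z\cap\Gamma)<n/2$.
* If $1<t<2$, take $\lambda=1$ and use $n\le\tau nt$.
* If $t\ge2$, take $\lambda=\lfloor t/2\rfloor\ge t/4$.

In every case
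$$e_\Gamma(Z)\le(\tau n+4c_1)\,h\cdot\Gamma.\tag{6.3}$$

After base change, $[\mathcal Z]-[T\times Z]$ is a sum of graphs of maps $x_1,\dots,x_r$. Write $\mathcal Z=\mathcal Z'\cup\mathcal Z''$, where $\mathcal Z'$ is the closure of the part of the generic fibre supported at constant points, and $\mathcal Z''$ is the closure of the rest. By (6.1),
$$\delta(\mathcal Z')\le0,\qquad\delta(\mathcal Z'')\le(r+c_0)\,d(\mathcal Z).$$

Let $\mathfrak a=I_Z\prod\mathfrak m_{x_a}$, the product being over the indices $a$ for which $x_a$ is constant. This ideal annihilates $\mathcal O_{\mathcal Z'}$ generically, hence everywhere by flatness.

Saturating a composition series of the generic fibre filters $\mathcal O_{\mathcal Z''}$ by line bundles on the graphs of the nonconstant maps $x_a:T\to\Gamma_a$. By right exactness of the tensor product,
$$\operatorname{length}(\mathcal Z'\cap\mathcal Z'')\le\operatorname{length}(\mathcal O_{\mathcal Z''}/\mathfrak a\mathcal O_{\mathcal Z''})\le\sum_a\deg(x_a)\bigl(e_{\Gamma_a}(Z)+rc_1\,h\cdot\Gamma_a\bigr).$$
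Lemma 3.1(a) and (6.3) now give
$$\delta(\mathcal Z)\le\bigl(\tau n+r+c_0+(r+4)c_1\bigr)\,d(\mathcal Z).$$
For large $n$ the coefficient is at most $n-1\le\mu-\varepsilon$, so (6.2) holds.

The lower bounds imposed on $n$ in the three steps involve only $X$ and $r<\kappa$, and not $\alpha$. This proves Theorem C(2). ∎

## 7. Proof of Theorem E

By §2 it suffices to treat $Y=X^{[n,m]}$ with $1\le n<m$. Put $F=-K_X$ and
$$\Phi=mF[m]-\delta_m .$$

We apply [BHL, Corollary 3.7 and Proposition 3.8] to the slice of stability conditions given by $(F,-F)$. Their threshold $\eta_{F,-F}$ equals 1, and $F$ is the only critical divisor. For $m\ge2$, those results say the following.

* The class $\Phi$ is a positive multiple of the Bayer–Macrì divisor of the Gieseker wall.
* Every ideal $I_Z$ that is not stable on this wall has Jordan–Hölder factors $\mathcal O_X(-C)$ and $I_{Z\subset C}$, for some $C\in|F|$.

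By the Positivity Lemma [BM, Lemma 3.3], $\Phi$ is nef, and general points of a curve of $\Phi$-degree zero have the same Jordan–Hölder factors. Such a curve in $X^{[m]}$ therefore parametrizes subschemes of one fixed $C\in|F|$.

Since $\Phi-K_{X^{[m]}}=\Phi+F[m]$ is nef and big, $\Phi$ is semiample by the base point free theorem, as also observed in [Yo]. Let $\pi:Y\to B$ be the morphism defined by a multiple of $\Phi$.

Choose $0\ne V\in N^1(X)$ with $V\cdot F=0$. Along a curve contracted by $\pi$, the larger subscheme is constant or stays on one integral curve $C\in|F|$. Hence $V[n]$ has degree zero on every contracted curve. If $\operatorname{Nef}(Y)$ were polyhedral, Lemma 3.3 would give $\alpha\in\mathbb R$ such that
$$V[n]+\alpha\Phi\ \text{ is nef.}\tag{7.1}$$

Let $S\subset\mathbb P^1\times X$ be the blow-up of the base point of $|F|$. It is an elliptic surface over $\mathbb P^1$ with integral fibres. Let $f=-K_S$ be the fibre class, and take the exceptional curve $O$ as zero section. The class $F$ pulls back to $O+f$.

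For a section $P$, let $\bar P$ be its inverse in the Mordell–Weil group. The divisors
$$P+(n-1)O\ \subset\ \mathcal Z=P+\bar P+(m-2)O$$
are families of lengths $n$ and $m$ over $\mathbb P^1$. They define a curve $T_P$ in $Y$.

Because the fibres are integral, $\mathcal Z\sim m(O+f)+cf$ for some integer $c$. By adjunction,
$$\delta(\mathcal Z)=\tfrac12\,\mathcal Z\cdot(\mathcal Z+f)=\tfrac12(m^2+2mc+m),\qquad F\cdot\gamma(\mathcal Z)=m+c .$$
Consequently, writing $V$ also for its pullback to $S$,
$$\Phi\cdot T_P=\binom m2,\qquad V[n]\cdot T_P=V\cdot P .$$

The class $V$ is orthogonal to $O$ and $f$, so $P\mapsto V\cdot P$ is a homomorphism from the Mordell–Weil group to $\mathbb R$. It is nonzero, because the sections and $f$ span $N^1(S)$. It is therefore unbounded below, while $\Phi\cdot T_P$ is constant. This contradicts (7.1). ∎
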